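\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\renewcommand\d{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\artanh}{artanh}
\let\kp\kappa
\let\vt\vartheta

\begin{document}
\title{$L$-values for conductor $32$ from Jacobi's Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moerman expressed the $L$-value at $4$ of an elliptic curve of conductor $32$ as an algebraic integral over the $4$-dimensional cube, and found period expressions at all integers $k>1$. We give short proofs of both results from classical formulas for Jacobi's elliptic functions. An explicit change of variables replaces Duke's ${}_4F_3$ formula, on which the evaluation at $4$ rested. Eisenstein series of higher level and verifications by the Sturm bound are not needed.
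\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The \emph{periods} of Kontsevich and Zagier \cite{KZ01} are the values of absolutely convergent integrals of algebraic functions over semialgebraic domains, all defined over $\overline{\mathbb Q}$. By work of Beilinson and Deninger--Scholl, non-critical $L$-values of newforms are periods up to powers of $\pi$, but explicit integrals are hard to come by. Rogers and Zudilin \cite{RZ12} found a substitution that produces such integrals. Zudilin \cite{Zu12,Zu13} applied it to $L(E,2)$ and $L(E,3)$ for an elliptic curve $E/\mathbb Q$ of conductor $32$, and Moerman \cite{Mo20} went on to treat every $L(E,k)$ with $k>1$. Related evaluations are due to Rogers \cite{Ro13} and, in the language of theta functions, to Ito \cite{It16,It20}.

For such a curve we have $L(E,s)=L(f,s)$, where \cite{MO97}
$$f(\tau)=q\prod_{j=1}^\infty(1-q^{4j})^2(1-q^{8j})^2,\qquad q=e^{2\pi i\tau}.$$
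Starting from this fact, we reprove the two principal results of \cite{Mo20}. The first is \cite[Theorem~1]{Mo20}.

\begin{theorem}\label{th1}
For every elliptic curve $E/\mathbb Q$ of conductor $32$,
$$L(E,4)=\frac{\pi^3}{1536}\iiiint\limits_{[0,1]^4}\frac{(1-6y+y^2)\sqrt{1-y}\d y\d y_1\d y_2\d y_3}{\sqrt{y(1+y)}\bigl(y^4+4(1-y^2)(1-y_1^2)(1-y_2^2)(1-y_3^2)\bigr)}.$$
\end{theorem}

The second needs some notation. For real $u\ne1$ put
\begin{equation}\label{cF}
\cF(u)=\begin{cases}
\displaystyle\frac1\pi\int_0^1\frac{\d x}{\sqrt{x(1-x)(1-ux)}}&\text{if }u<1,\\[4mm]
\displaystyle\frac1\pi\int_0^1\biggl(\frac1{\sqrt{u-x}}-\frac i{\sqrt{u-(u-1)x}}\biggr)\frac{\d x}{\sqrt{x(1-x)}}&\text{if }u>1.
\end{cases}
\end{equation}
Let $\sn(z,\kp)$, $\cn(z,\kp)$, $\dn(z,\kp)$ be Jacobi's functions of modulus $\kp$, and let $\sd=\sn/\dn$, $\cd=\cn/\dn$, $\nc=1/\cn$. Their Maclaurin coefficients are polynomials in $\kp^2$, so we can define $\mu_k,\nu_k\in\mathbb Q[x]$ by
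\begin{gather*}
\sd(z,\sqrt{1-x})=\sum_{k\text{ even}}\frac{\mu_k(x)z^{k-1}}{(k-1)!},\qquad
\nc(z,\sqrt{1-x})=\sum_{k\text{ odd}}\frac{\mu_k(x)z^{k-1}}{(k-1)!},\\
\cd(z/2,\sqrt{1-x})=\sum_{k\text{ odd}}\frac{\nu_k(x)z^{k-1}}{(k-1)!}.
\end{gather*}
For example, $\sd(z,\kp)=z+(2\kp^2-1)z^3/6+\dotsb$ gives $\mu_4(x)=1-2x$.

\begin{theorem}\label{th2}
For every integer $k>1$ the number $L(E,k)$ is a period. If $k$ is even, then
\begin{align*}
L(E,k)&=\frac{\pi^{2k-3}i^{k-2}}{2^{2k}(k-1)!(k-2)!}
\int_0^1\frac{\mu_k(\alpha^2)\d\alpha}{\sqrt{1-\alpha^2}}
\int_0^{2\sqrt\alpha/(1-\alpha)}\frac{\mu_k(-\beta^2)\d\beta}{\sqrt{1+\beta^2}}\\
&\quad\times\bigl(\cF(\alpha^2)\cF(1+\beta^2)-\tfrac12\cF(1-\alpha^2)\cF(-\beta^2)+i\cF(\alpha^2)\cF(-\beta^2)\bigr)^{k-2}.
\end{align*}
If $k$ is odd, then, with $p(\alpha)=4\sqrt\alpha/(1+\sqrt\alpha)^2$,
\begin{align*}
L(E,k)&=\frac{\pi^{2k-3}i^{k-1}}{2^{k+3}(k-1)!(k-2)!}
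\int_0^1\frac{\nu_k(\alpha)\d\alpha}{\alpha\sqrt{1-\alpha}}
\int_0^{p(\alpha)}\frac{\mu_k(\beta)\d\beta}{\sqrt\beta(1-\beta)}\\
&\quad\times\bigl(\cF(\alpha)\cF(1-\beta)-\tfrac12\cF(1-\alpha)\cF(\beta)\bigr)^{k-2}.
\end{align*}
\end{theorem}

This is \cite[Theorem~5]{Mo20} with one endpoint corrected. For odd $k$ the arXiv text has $i^{k+1}\int_{p(\alpha)}^\infty$, with the same function $p$ written differently. That integral diverges at $\beta=1$, already for $k=3$. Replacing $\infty$ by $0$ gives the formula above.

In \cite{Mo20}, Theorem~\ref{th1} is deduced from Duke's evaluation of an Eichler integral by a ${}_4F_3$ series \cite[eq.~(2.6)]{Du08}, Clausen's formula, an integral representation of ${}_4F_3$, and a number of eta quotient identities, for which the Sturm bound is invoked. We use none of these. The main step here is the substitution \eqref{subst}, which turns the integral over $y_1,y_2,y_3$ into the integral of a sum $\varphi(u)+\varphi(v)$ over a triangle. It proves the required form of Duke's identity along the way. We have not found this substitution in the literature. The nearest in spirit are Zhou's changes of variables for products of complete elliptic integrals \cite{Zh14}.

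For Theorem~\ref{th2}, the argument in \cite{Mo20} develops transformation laws for Eisenstein series of level $N$, decomposes the series at hand by finite Fourier transforms, and finally identifies them through Jacobi's Fourier expansions. We apply those expansions at once, at the complementary modulus, which makes the first two stages unnecessary. All paths of integration stay real.

Three ideas are retained from earlier work. The factorization of $f$ and the substitution in Lemma~\ref{lem1} come from \cite{RZ12,Zu12,Zu13}. The use of Jacobi's expansions to produce $\mu_k$ and $\nu_k$ comes from \cite{Mo20}. The passage to a double integral over two moduli in Section~\ref{general} follows \cite{Ro13,Mo20}.

\section{Elliptic functions and their Fourier expansions}
From now on, $m$ and $n$ run over the \emph{positive odd} integers, and $\chi(n)=(-1)^{(n-1)/2}$. We first list the classical formulas that we assume. For \eqref{theta}--\eqref{landen} see \cite[Chaps.~1--3]{BB87}, and for \eqref{fourier}--\eqref{imag} see \cite[Chap.~22]{WW27}.

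For $t>0$ and $Q=e^{-\pi t}$, the theta constants are $\vt_3(t)=\sum_{j\in\mathbb Z}Q^{j^2}$ and
\begin{equation}\label{theta}
\vt_2(t)=2Q^{1/4}\prod_{j\ge1}\frac{(1-Q^{4j})^2}{1-Q^{2j}},\qquad
\vt_4(t)=\prod_{j\ge1}\frac{(1-Q^{j})^2}{1-Q^{2j}}.
\end{equation}
Put $\kp=\vt_2^2/\vt_3^2$, $\kp'=\vt_4^2/\vt_3^2$ and $F=\vt_3^2$. As $t$ increases, $\kp(t)$ decreases from $1$ to $0$, and
\begin{gather}
\kp^2+\kp'^2=1,\qquad F=\cF(\kp^2),\qquad \frac{\mathrm d\kp}{\mathrm dt}=-\frac\pi2\kp\kp'^2F^2,\label{basic}\\
\kp(1/t)=\kp'(t),\qquad F(1/t)=tF(t),\label{inv}\\
\kp(2t)=\frac{1-\kp'(t)}{1+\kp'(t)},\qquad F(2t)=\frac{1+\kp'(t)}2\,F(t).\label{landen}
\end{gather}
The Jacobi functions of modulus $\kp=\kp(t)$ have real quarter period $K=\pi F/2$. For $|\operatorname{Im}z|<tK$ they satisfy
\begin{equation}\label{fourier}
\begin{aligned}
\sn z&=\frac2{\kp F}\sum_n\frac{\sin(nz/F)}{\sinh(n\pi t/2)},&\quad
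\sd z&=\frac2{\kp\kp'F}\sum_n\frac{\chi(n)\sin(nz/F)}{\cosh(n\pi t/2)},\\
\cn z&=\frac2{\kp F}\sum_n\frac{\cos(nz/F)}{\cosh(n\pi t/2)},&
\cd z&=\frac2{\kp F}\sum_n\frac{\chi(n)\cos(nz/F)}{\sinh(n\pi t/2)}.
\end{aligned}
\end{equation}
In Section~\ref{general} we also need the imaginary and reciprocal-modulus transformations, in the form
\begin{equation}\label{imag}
\cn(iz,\kp)=\nc(z,\kp'),\qquad -i\kp'\sn(iz,\kp)=\sd(\kp'z,1/\kp').
\end{equation}
Questions of convergence are settled by an elementary bound: for fixed $r\ge0$,
\begin{equation}\label{bound}
\sum_n\frac{n^r}{\cosh(n\pi t/2)}\le\sum_n\frac{n^r}{\sinh(n\pi t/2)}=
\begin{cases}O(t^{-r-2})&\text{as }t\to0,\\ O(e^{-\pi t/2})&\text{as }t\to\infty.\end{cases}
\end{equation}

Both theorems start from the following formula.

\begin{lemma}\label{lem1}
Let $k>1$ be an integer, and write $\lambda=\kp(2t)$, $\lambda'=\kp'(2t)$. Then
$$L(E,k)=\frac{(\pi/2)^k}{(k-1)!}\int_0^\infty P_k(t)S_k(t)\d t,\qquad
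S_k(t)=\sum_m\frac{\chi(m)^k}{m^{k-1}\sinh(m\pi t/2)},$$
where the integral converges absolutely and
$$P_k(t)=\begin{cases}
\frac12i^{k-2}\lambda\lambda'F(2t)^k\mu_k(\lambda^2)&\text{for even }k,\\[1mm]
\frac12(2i)^{k-1}\lambda'F(2t)^k\nu_k(\lambda^2)&\text{for odd }k.
\end{cases}$$
\end{lemma}

\begin{proof}
Let $g=\cosh$ for even $k$ and $g=\sinh$ for odd $k$. By \eqref{inv}, replacing $t$ by $1/(2t)$ in \eqref{fourier} replaces $\kp,\kp',F$ by $\lambda',\lambda,2tF(2t)$. Differentiate the resulting series for $\sd$ (if $k$ is even) or $\cd$ (if $k$ is odd) $k-1$ times at $z=0$. This gives
\begin{equation}\label{P}
P_k(t)=\frac1{(2t)^k}\sum_n\frac{\chi(n)n^{k-1}}{g(n\pi/(4t))}.
\end{equation}

Next, the series for $\cn$ and $\cd$ at $z=0$ give two expansions of $B=\frac12\vt_2^2=\frac12\kp F$:
$$B(s)=\sum_n\frac1{\cosh(n\pi s/2)}=\sum_n\frac{\chi(n)}{\sinh(n\pi s/2)}.$$
By \eqref{theta} and \eqref{inv},
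$$f(is/4)=\frac14\vt_2(s)^2\vt_4(2s)^2=\frac1{2s}B(s)B\Bigl(\frac1{2s}\Bigr).$$
The Dirichlet series $L(f,k)$ converges absolutely, so the Mellin transform yields
$$\frac{(k-1)!}{(\pi/2)^k}L(E,k)=\int_0^\infty f(is/4)s^{k-1}\d s
=\frac12\sum_{m,n}\int_0^\infty\frac{\chi(m)^k\chi(n)s^{k-2}\d s}{g(m\pi s/2)\sinh(n\pi/(4s))}.$$
The substitution $s=n/(2mt)$ in each term turns the right-hand side into
$$\sum_{m,n}\int_0^\infty\frac{\chi(n)n^{k-1}}{(2t)^kg(n\pi/(4t))}\cdot\frac{\chi(m)^k}{m^{k-1}\sinh(m\pi t/2)}\d t=\int_0^\infty P_k(t)S_k(t)\d t.$$
In both double sums, the sum of the absolute values of the integrands decays exponentially at $0$ and at $\infty$ by \eqref{bound}. This justifies the interchanges and proves absolute convergence.
\end{proof}

\section{The \textit{L}--value at 4 by a change of variables}
We evaluate the inner triple integral of Theorem~\ref{th1} directly.

\begin{lemma}\label{lem2}
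For $t>0$, with $\kp$, $\kp'$ and $F$ taken at $t$,
$$T:=\iiint\limits_{[0,1]^3}\frac{\d y_1\d y_2\d y_3}{\kp'^4+4\kp^2(1-y_1^2)(1-y_2^2)(1-y_3^2)}=\frac{2F^2}{\kp}\,S_4(t).$$
\end{lemma}

\begin{proof}
Write $\kp=\tanh\gamma$, so that $\sinh2\gamma=2\kp/\kp'^2$. The function
$$\varphi(u)=\artanh(\kp\sn u)$$
is an odd increasing bijection from $(-K,K)$ to $(-\gamma,\gamma)$. The addition formula gives $\sinh(\gamma\pm\varphi)=\kp(1\pm\sn u)/(\kp'\dn u)$, and so
\begin{equation}\label{dphi}
\frac{\mathrm d\varphi}{\mathrm du}=\kp\cd u=\kp'\sqrt{\sinh(\gamma+\varphi)\sinh(\gamma-\varphi)}.
\end{equation}
On the triangle $\Delta=\{(u,v):u<K,\ v<K,\ u+v>0\}$ put $a=\varphi(u)$, $b=\varphi(v)$ and $c=a+b$, and substitute
\begin{equation}\label{subst}
1-y_1^2=\rho R,\quad 1-y_2^2=\frac\rho R,\qquad\text{where}\quad
\rho=\frac{\sinh c}{\sinh2\gamma},\quad R=\frac{\sinh(\gamma+a)}{\sinh(\gamma+b)}.
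\end{equation}
In the coordinates $(c,a)$, the triangle is given by $0<c<2\gamma$ and $c-\gamma<a<\gamma$. For fixed $c$ we have
$$\frac{\partial\log R}{\partial a}=\coth(\gamma+a)+\coth(\gamma+b)=\frac{\sinh(2\gamma+c)}{\sinh(\gamma+a)\sinh(\gamma+b)}>0,$$
and $R$ increases from $\rho$ to $1/\rho$. Hence \eqref{subst} maps $\Delta$ bijectively onto the square $0<y_1,y_2<1$. The area elements are related by
$$4y_1y_2\d y_1\d y_2=2\rho\d\rho\d\log R
=\frac{2\sinh c\cosh c}{\sinh^22\gamma}\cdot\frac{\sinh(2\gamma+c)\d a\d b}{\sinh(\gamma+a)\sinh(\gamma+b)}.$$
The product-to-sum formula shows that
$$\sinh2\gamma\,\sinh(\gamma+b)-\sinh c\,\sinh(\gamma+a)=\sinh(2\gamma+c)\sinh(\gamma-a),$$
and likewise with $a$ and $b$ exchanged. Thus
$$y_1^2=\frac{\sinh(2\gamma+c)\sinh(\gamma-a)}{\sinh2\gamma\,\sinh(\gamma+b)},\qquad
y_2^2=\frac{\sinh(2\gamma+c)\sinh(\gamma-b)}{\sinh2\gamma\,\sinh(\gamma+a)}.$$
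Dividing the relation between area elements by $4y_1y_2$ and using \eqref{dphi}, we are left with
$$\d y_1\d y_2=\frac{\kp'^2\sinh c\cosh c}{2\sinh2\gamma}\d u\d v=\frac{\kp'^4}{4\kp}\sinh c\cosh c\d u\d v.$$

The denominator in $T$ becomes $\kp'^4(\cosh^2c-y_3^2\sinh^2c)$, and
$$\int_0^1\frac{\sinh c\cosh c\d y_3}{\cosh^2c-y_3^2\sinh^2c}=\artanh(\tanh c)=c.$$
Since $\Delta$ is symmetric and $\varphi$ is odd, it follows that
$$T=\frac1{4\kp}\iint\limits_\Delta\bigl(\varphi(u)+\varphi(v)\bigr)\d u\d v
=\frac1{2\kp}\int_{-K}^K(K+u)\varphi(u)\d u=\frac1\kp\int_0^Ku\,\varphi(u)\d u.$$
Finally, \eqref{dphi} and the series for $\cd$ in \eqref{fourier} give the uniformly convergent expansion
$$\varphi(u)=2\sum_n\frac{\chi(n)\sin(nu/F)}{n\sinh(n\pi t/2)}.$$
As $\int_0^Ku\sin(nu/F)\d u=\chi(n)F^2/n^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th1}}]
Take $y=\kp'(t)$, which increases from $0$ to $1$. By \eqref{landen} we have $\lambda=(1-y)/(1+y)$, $\lambda'=2\sqrt y/(1+y)$ and $F(2t)=(1+y)F/2$. Therefore
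$$P_4(t)=\tfrac12\lambda\lambda'(2\lambda^2-1)F(2t)^4=\tfrac1{16}\sqrt y\,(1-y)(1-6y+y^2)F^4.$$
Moreover, $S_4=\kp T/(2F^2)$ by Lemma~\ref{lem2}, and $\mathrm dt=2\d y/(\pi y\kp^2F^2)$ by \eqref{basic}. The powers of $F$ cancel in Lemma~\ref{lem1}, which becomes
$$L(E,4)=\frac{\pi^4}{96}\int_0^\infty P_4S_4\d t=\frac{\pi^3}{1536}\int_0^1\frac{(1-y)(1-6y+y^2)}{\kp\sqrt y}\,T\d y.$$
Since $\kp=\sqrt{1-y^2}$, this is the asserted formula. The fourfold integral converges absolutely, because the integrand of $T$ is positive and $\int_0^\infty|P_4S_4|\d t$ is finite.
\end{proof}

\section{General \textit{L}--values as periods}\label{general}

\begin{proof}[Proof of Theorem \textup{\ref{th2}}]
Expanding in geometric series and integrating term by term, we find
$$S_k(t)=2\sum_{m,n}\frac{\chi(m)^k}{m^{k-1}}e^{-\pi mnt/2}=\frac{(\pi/2)^{k-1}}{(k-2)!}\int_t^\infty(w-t)^{k-2}G_k(w)\d w,$$
where
$$G_k(w)=2\sum_{m,n}\chi(m)^kn^{k-1}e^{-\pi mnw/2}=\begin{cases}
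\sum_nn^{k-1}/\sinh(n\pi w/2)&\text{for even }k,\\[1mm]
\sum_nn^{k-1}/\cosh(n\pi w/2)&\text{for odd }k.
\end{cases}$$
Lemma~\ref{lem1} now reads
\begin{equation}\label{double}
L(E,k)=\frac{(\pi/2)^{2k-1}}{(k-1)!(k-2)!}\iint\limits_{0<t<w}(w-t)^{k-2}P_k(t)G_k(w)\d t\d w.
\end{equation}
Below, $\kp$ and $\kp'$ are taken at $w$ unless another argument is shown, and differentials denote unoriented measures. We shall use that $\kp(t)=2\sqrt\lambda/(1+\lambda)$ and $\kp'(t)=(1-\lambda)/(1+\lambda)$, by \eqref{landen}.

\medskip\noindent
(a) \textsl{Even $k$}.
Put $\alpha=\lambda$ and $\beta=\kp/\kp'$. The condition $w>t$ becomes $0<\beta<2\sqrt\alpha/(1-\alpha)$. Differentiating the series for $\sn(iz,\kp)$ at $z=0$ and using \eqref{imag}, we obtain
$$G_k(w)=\tfrac12\kp\,\kp'^{\,k-2}F(w)^k\mu_k(-\beta^2).$$
By \eqref{basic} we have $\mathrm d\alpha=\pi\alpha(1-\alpha^2)F(2t)^2\d t$ and $\mathrm d\beta=\frac\pi2\beta F(w)^2\d w$, so that
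$$P_k\d t=\frac{i^{k-2}F(2t)^{k-2}\mu_k(\alpha^2)\d\alpha}{2\pi\sqrt{1-\alpha^2}},\qquad
G_k\d w=\frac{(\kp'F(w))^{k-2}\mu_k(-\beta^2)\d\beta}{\pi\sqrt{1+\beta^2}}.$$
By \eqref{basic} and \eqref{inv}, $\cF(\alpha^2)=F(2t)$ and $\cF(1-\alpha^2)=2tF(2t)$. Since $1+\beta^2=1/\kp'^2$, definition \eqref{cF}, with $x\mapsto1-x$ in its first line, gives
\begin{align*}
\cF(-\beta^2)&=\kp'\cF(\kp^2)=\kp'F(w),\\
\cF(1+\beta^2)&=\kp'\cF(\kp'^2)-i\kp'\cF(\kp^2)=(w-i)\kp'F(w).
\end{align*}
The expression raised to the power $k-2$ in the theorem is therefore equal to $(w-t)F(2t)\kp'F(w)$, and \eqref{double} is the required formula.

\medskip\noindent
(b) \textsl{Odd $k$}.
Put $\alpha=\lambda^2$ and $\beta=\kp^2$. The condition $w>t$ becomes $0<\beta<p(\alpha)$. The series for $\cn(iz,\kp)$ and \eqref{imag} give $G_k(w)=\frac12\kp F(w)^k\mu_k(\beta)$. This time $\mathrm d\alpha=2\pi\alpha(1-\alpha)F(2t)^2\d t$ and $\mathrm d\beta=\pi\beta(1-\beta)F(w)^2\d w$, so that
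$$P_k\d t=\frac{(2i)^{k-1}F(2t)^{k-2}\nu_k(\alpha)\d\alpha}{4\pi\alpha\sqrt{1-\alpha}},\qquad
G_k\d w=\frac{F(w)^{k-2}\mu_k(\beta)\d\beta}{2\pi\sqrt\beta(1-\beta)}.$$
By \eqref{basic} and \eqref{inv},
$$\cF(\alpha)\cF(1-\beta)-\tfrac12\cF(1-\alpha)\cF(\beta)=(w-t)F(2t)F(w),$$
and again \eqref{double} is the required formula.

\medskip
In both cases, inserting \eqref{cF} for each factor $\cF$ produces an algebraic integrand on a semialgebraic domain. The integral of its absolute value is at most the right-hand side of \eqref{double} with $P_k$ replaced by $|P_k|$ and $w-t$ by $w+t+2$. This is finite by \eqref{bound} and \eqref{P}. As $\pi$ is a period, so is $L(E,k)$.
\end{proof}

\begin{remark}
As in \cite{Mo20}, one may multiply the formulas of Theorem~\ref{th2} by $x^{k-1}/(k-1)$ and sum over $k$ of fixed parity. The integrands become Hadamard products of the series defining $\mu_k$ and $\nu_k$. This recovers the generating functions of \cite[Theorems~2 and~3]{Mo20} coefficient by coefficient. In the second of these, the endpoint needs the correction made above, and the coefficients on the left should read $L(E,k)/(k-1)$.
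\end{remark}

\end{document}
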